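\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Hecke--Maass Eigenvalues Squared over Primes in Short Intervals:\\
A Proof without Zero-Density Estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract:} We give a short proof of Motohashi's uniform
estimate [15] for the sum of $\tau_V^2(p)$ over the primes of a short
interval, with the same range and the same error term; it is stated below
as Theorem 1. Earlier proofs pass through a log-free zero-density estimate
and the explicit formula. Here both are replaced by one application of
Plancherel's identity to the Rankin $L$-function with its small primes
removed. All constants, implied or named, are absolute and effectively
computable.

\section*{1. Introduction}

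Our normalisation is that of [15]. Let $V$ be an irreducible, cuspidal,
Hecke invariant subspace of
$L^2(\mathrm{PSL}(2,\mathbb Z)\backslash\mathrm{PSL}(2,\mathbb R))$ in the
unitary principal series. It is generated by a Maass form with Laplace
eigenvalue $\frac14-\nu_V^2$, $\nu_V\in i\mathbb R$, and we put
$q=|\nu_V|+3$. The Hecke eigenvalues $\tau_V(n)$ are real, and
$\tau_V(p)=\alpha_p+\alpha_p^{-1}$, where $|\alpha_p|^{\pm1}\le p^{7/64}$ by
Kim--Sarnak [11, Appendix 2].

For $\Re s>1$ the Rankin $L$-function is given by the absolutely convergent
expansions
\[
L(s;V\times V)=\zeta(2s)\sum_{n\ge1}\frac{\tau_V^2(n)}{n^s}
=\exp\sum_{n\ge2}\frac{\Lambda_V(n)}{n^s\log n},
\]
where $\Lambda_V$ is supported on prime powers and
$\Lambda_V(p^m)=(\alpha_p^m+\alpha_p^{-m})^2\log p$. Since
$\alpha_p^m+\alpha_p^{-m}$ is real,
\[
\Lambda_V(p)=\tau_V^2(p)\log p,\qquad
0\le\Lambda_V(n)\le4n^{7/32}\log n. \tag{1.1}
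\]
We move the pole to the origin by writing
\[
F(s)=L(1+s;V\times V),\qquad f(s)=sF(s),\qquad s=\sigma+it.
\]
The function $L(s;V\times V)/\zeta(s)=L(s;\mathrm{sym}^2V)$ is entire [5],
and hence so is $f$. The usual convexity bound, which follows from the
functional equation and the Phragm\'en--Lindel\"of principle (see
[10, Chapter 5]), gives a constant $A>0$ such that
\[
f(s)\ll(q+|t|)^A,\qquad|\sigma|\le9. \tag{1.2}
\]

The result to be proved is the following.

\medskip\noindent\textbf{Theorem 1} (Motohashi).
\emph{There are constants $c_0,\theta_0>0$ such that, for all $V$, $x$,
$\theta$ with $(\log x)^{-1/2}\le\theta\le\theta_0$ and
$x\ge|\nu_V|^{1/\theta}$,}
\[
\sum_{x-y\le p\le x}\tau_V^2(p)
=\frac y{\log x}\Big(1+O\big(e^{-c_0/\theta}\big)\Big),
\qquad y=x^{1-\theta}. \tag{1.3}
\]

This is an analogue of Hoheisel's theorem [8]. As in [15], we take as known
the standard zero-free region: for a constant $a\in(0,1]$,
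\[
f(s)\ne0,\qquad\sigma>-\frac a{\log(q+|t|)}. \tag{1.4}
\]
The absence of an exceptional real zero is due to
Goldfeld--Hoffstein--Lieman [7, Appendix]; for the full region see
Ramakrishnan--Wang [17] and [10, Section 5.12]. The facts (1.1), (1.2) and
(1.4) are all that we use about $V$. From them we derive

\medskip\noindent\textbf{Theorem 2.}
\emph{There are constants $c_1,C_1>0$ such that, whenever $Q\ge q$ and
$C_1\log Q<u_1<u_2\le(\log Q)^2$,}
\[
\sum_{u_1\le\log n\le u_2}\frac{\Lambda_V(n)}n
=(u_2-u_1)\Big(1+O\big(e^{-c_1u_1/\log Q}\big)\Big)
+O\big(u_2Q^{-1/2}\big). \tag{1.5}
\]

Theorem 1 follows on taking $Q=x^{6\theta}$. The idea behind Theorem 2 is
this. Let $F_z$ be $F$ with the prime powers up to $z$ removed, $z$ being a
power of $Q$, and write
\[
\frac{F_z'}{F_z}=F_z'-\frac{F_z'\cdot(F_z-1)}{F_z}. \tag{1.6}
\]
Just left of the imaginary axis, $1/F_z$ is bounded (Section 2). A sieve
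evaluates the coefficient sums of $F_z$, which deals with the first term of
(1.6). It also shows that $F_z-1$ and $F_z'$, suitably smoothed, have square
integrals $O(1/\log z)$ and $O(\log z)$ (Section 3). In the second term of
(1.6) the two logarithms therefore cancel (Section 4). Earlier work, and the
sources of these ideas, are discussed in Section 5.

\section*{2. Sifted $L$-functions}

For $z\ge q$ we define
\[
F_z(s)=F(s)\exp\Big(-\sum_{2\le n\le z}\frac{\Lambda_V(n)}{n^{1+s}\log n}\Big),
\qquad\kappa_z=\operatorname*{Res}_{s=0}F_z(s).
\]
For $\sigma>0$ this is the exponential of the sum of the same terms over
$n>z$. Thus $F_z-1$ is a Dirichlet series with non-negative coefficients
supported on $n>z$, and these coefficients do not increase with $z$. Put
$b=a/9$.

\medskip\noindent\textbf{Lemma 1.}
\emph{Let $z\ge q$ and $\delta=b/\log z$. Then}
\[
\sum_{n\le z}\frac{\Lambda_V(n)}n\ll\log z, \tag{2.1}
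\]
\emph{and in the rectangle $|\sigma|\le\delta$, $|t|\le z^2$ we have}
\[
\frac{F_z'}{F_z}(s)+\frac1s\ll\log z,\qquad
|sF_z(s)|\asymp\delta+|t|. \tag{2.2}
\]
\emph{In particular $\kappa_z\ll1/\log z$, and $1/F_z(s)\ll1$ in the
rectangle.}

\medskip\noindent\emph{Proof.}
This is Landau's classical argument. His lemma
[20, Section 3.9, Lemma $\alpha$] says that if $f$ is regular and
$|f(s)/f(s_0)|<e^M$, $M>1$, for $|s-s_0|\le r$, then
$(f'/f)(s)=\sum_\rho(s-\rho)^{-1}+O(M/r)$ for $|s-s_0|\le r/4$, where $\rho$
runs over the zeros with $|\rho-s_0|\le r/2$. Take $s_0=1+it$, $|t|\le z^2$,
and $r=8$. As $|f(s_0)|\gg1$ by (1.1), the bound (1.2) gives
\[
\frac{f'}f(s)=\sum_\rho\frac1{s-\rho}+O(\log z),
\qquad s=\sigma+it,\quad|\sigma|\le\delta. \tag{2.3}
\]
These zeros have $q+|\Im\rho|\le z^3$, so $\Re\rho\le-3\delta$ by (1.4).
Taking real parts in (2.3) at $s=\delta$, we get
\[
\sum_{n\ge2}\frac{\Lambda_V(n)}{n^{1+\delta}}
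=\frac1\delta-\frac{f'}f(\delta)\le\frac1\delta+O(\log z)\ll\log z, \tag{2.4}
\]
which contains (2.1).

At $s_1=\delta+it$, (2.4) gives $(f'/f)(s_1)\ll\log z$, and then (2.3) gives
$\sum_\rho\Re(s_1-\rho)^{-1}\ll\log z$. Since
$|s-s_1|\le2\delta\le\frac12|s_1-\rho|$,
\[
\Big|\frac1{s-\rho}-\frac1{s_1-\rho}\Big|
\le\frac{4\delta}{|s_1-\rho|^2}\le\Re\frac1{s_1-\rho}.
\]
Hence $(f'/f)(s)\ll\log z$. Passing from $F$ to $F_z$ adds
$\sum_{n\le z}\Lambda_V(n)n^{-1-s}\ll\log z$ to the logarithmic derivative,
so the first part of (2.2) holds. Integrating it from $s_1$ to $s$ gives
$|sF_z(s)|\asymp|s_1F_z(s_1)|$. Finally, $|\log F_z(s_1)|$ is at most
$1/\log z$ times the sum in (2.4), and so is bounded. \hfill$\square$

\section*{3. Sieve tools}

We write $D_1\preceq D_2$ if the series $D_2-D_1$ has non-negative
coefficients. The next lemma is the Brun--Hooley sieve [3], expressed in
terms of Dirichlet series.

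\medskip\noindent\textbf{Lemma 2.}
\emph{There is a constant $C_0>0$ such that for any $z\ge q$ and $v\ge1$ one
can find Dirichlet polynomials $M^\pm$ with}
\[
FM^-\preceq F_z\preceq FM^+,\qquad
\operatorname*{Res}_{s=0}FM^\pm=\kappa_z\big(1+O(e^{-v})\big), \tag{3.1}
\]
\emph{and $|M^\pm(s)|\le z^{C_0v}$ for $\sigma\ge-1$.}

\medskip\noindent\emph{Proof.}
For odd $h$ let $E_h(X)=\sum_{0\le i<h}(-X)^i/i!$. The derivative of
$e^XE_h(X)$ is $e^XX^{h-1}/(h-1)!$. Integrating term by term, we see that
\[
1\preceq e^XE_h(X)\preceq1+e^XX^h/h! \tag{3.2}
\]
as power series in $X$.

Put $z_j=z^{1/2^j}$. For the finitely many $j\ge0$ with $z_j\ge2$, let
\[
P_j(s)=\sum_{z_{j+1}<n\le z_j}\frac{\Lambda_V(n)}{n^{1+s}\log n},
\qquad m_j=P_j(0),
\]
so that $F=F_z\prod_je^{P_j}$. Let $h_j$ be the least odd integer
$\ge4m_j+j+v$, and set
\[
S_j=E_{h_j}(P_j),\qquad R_j=P_j^{h_j}/h_j!,\qquad
M^+=\prod_jS_j,\qquad M^-=M^+-\sum_jR_j\prod_{i\ne j}S_i.
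\]
Write $U_j=e^{P_j}S_j$ and $W_j=e^{P_j}R_j$. Since $P_j\succeq0$, (3.2)
gives $1\preceq U_j\preceq1+W_j$. Therefore
\[
0\preceq\prod_jU_j-1=\sum_j(U_j-1)\prod_{i<j}U_i
\preceq\sum_jW_j\prod_{i\ne j}U_i. \tag{3.3}
\]
Multiplied by $F_z$, this reads $0\preceq FM^+-F_z\preceq FM^+-FM^-$, which
is the first part of (3.1). Next, $m^h/h!\le e^{em-h}$ for $m\ge0$, so
$W_j(0)\le e^{4m_j-h_j}\le e^{-j-v}$. Hence the last member of (3.3) is
$O(e^{-v})$ at $s=0$, and the second part of (3.1) follows.

For $\sigma\ge-1$ we have $|P_j(s)|\le z_jm_j$, whence
$|S_j|+|R_j|\le z_j^{h_j}e^{m_j}\le z_j^{2h_j}$ and
$|M^\pm|\le\prod_jz_j^{2h_j}$. It remains to note that, by (2.1),
\[
\sum_jh_j\log z_j
\le8\sum_{n\le z}\frac{\Lambda_V(n)}n+\sum_j\frac{j+v+2}{2^j}\log z
\ll v\log z.\tag*{$\square$}
\]

We now fix an integer $k\ge A+3$ and, for $Q\ge q$, introduce the
probability density
\[
\phi(u)=\frac{Q^ku^{k-1}e^{-Qu}}{(k-1)!}\quad(u>0),\qquad
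\phi(u)=0\quad(u\le0).
\]
Its Laplace transform is $K(s)=(1+s/Q)^{-k}$, which is $\ll(1+|t|/Q)^{-k}$
for $|\sigma|\le1$. If $D(s)=\sum d(n)n^{-s}$ converges absolutely for
$\sigma>0$, we put
\[
D^*(u)=\sum_nd(n)\phi(u-\log n)
=\frac1{2\pi i}\int_{(1)}D(s)K(s)e^{us}\,ds. \tag{3.4}
\]
Clearly $D_1\preceq D_2$ implies $D_1^*\le D_2^*$.

\medskip\noindent\textbf{Lemma 3.}
\emph{Let $C_1=2(A+C_0+3)$. For $z\ge Q\ge q$ and $u\ge C_1\log z$,}
\[
F_z^*(u)=\kappa_z
+O\Big(\frac1{\log z}\exp\Big(-\frac u{C_1\log z}\Big)\Big). \tag{3.5}
\]

\noindent\emph{Proof.}
Apply Lemma 2 with $v=u/(C_1\log z)$. Then $F_z^*(u)$ lies between the two
numbers $(FM^\pm)^*(u)$. In (3.4) with $D=FM^\pm$, move the line to
$\sigma=-\frac12$. The residue at $0$ is $\kappa_z+O(e^{-v}/\log z)$. By
(1.2), the new integral is
$\ll Q^{A+1}z^{C_0v}e^{-u/2}\le z^{-2v}\le e^{-v}/z$. \hfill$\square$

\medskip
From now on we set
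\[
z=Q^{C_1},\qquad\eta=\frac b{C_1^2\log Q},\qquad
B(s)=\big(F_z(s)-1\big)K(s). \tag{3.6}
\]
Note that $\eta\le b/\log z$ and $2\eta\le1/(C_1\log z)$. We write
$\|G\|^2=\int_{\mathbb R}|G(-\eta+it)|^2\,dt$.

\medskip\noindent\textbf{Lemma 4.}
\emph{We have $\|B\|\ll\eta^{1/2}$ and $\|B'\|\ll\eta^{-1/2}$. Moreover, for
real $u$,}
\[
\int_{(-\eta)}B'(s)K(s)e^{us}\,ds\ll e^{-\eta u}. \tag{3.7}
\]

\noindent\emph{Proof.}
Let $\Delta(w)=(F_z-1)^*(w)-\kappa_z$. We claim that for all real $w$
\[
\Delta(w)\ll\eta\min\big(1,e^{-2\eta w}\big),\qquad\text{that is,}\qquad
\Delta(w)e^{\eta w}\ll\eta e^{-\eta|w|}. \tag{3.8}
\]
Recall that $\kappa_z\ll\eta$. There are three ranges.
\begin{itemize}
\item For $w\le\log z$ we have $(F_z-1)^*(w)=0$.
\item For $\log z\le w\le C_1\log z$ we have $e^{-2\eta w}\gg1$ and
$0\le(F_z-1)^*(w)\le F_Q^*(w)\ll\eta$, by Lemma 3 with $Q$ in place of $z$.
\item For $w\ge C_1\log z$ we have $(F_z-1)^*(w)=F_z^*(w)-\phi(w)$. Here we
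use (3.5) and $\phi(w)\ll w^{-1}e^{-w}\ll\eta e^{-2\eta w}$.
\end{itemize}
This proves (3.8). For $\sigma>0$,
\[
B(s)=\int_0^\infty(F_z-1)^*(w)e^{-sw}\,dw
=\frac{\kappa_z}s+\int_0^\infty\Delta(w)e^{-sw}\,dw.
\]
By (3.8), the last expression remains valid for $\sigma>-2\eta$. When
$\sigma<0$, the term $\kappa_z/s$ is the integral of
$\Delta(w)e^{-sw}=-\kappa_ze^{-sw}$ over $w<0$. Thus, for $-2\eta<\sigma<0$,
\[
B(s)=\int_{\mathbb R}\Delta(w)e^{-sw}\,dw,\qquad
B'(s)=-\int_{\mathbb R}w\Delta(w)e^{-sw}\,dw.
\]
Plancherel's identity and (3.8) now give
\[
\|B\|^2\ll\eta^2\int_{\mathbb R}e^{-2\eta|w|}\,dw\ll\eta,\qquad
\|B'\|^2\ll\eta^2\int_{\mathbb R}w^2e^{-2\eta|w|}\,dw\ll\eta^{-1}.
\]
By Fubini's theorem and Laplace inversion, the integral in (3.7) equals
$-2\pi i\int_{\mathbb R}w\Delta(w)\phi(u-w)\,dw$. Since
$w\Delta(w)\ll e^{-\eta w}$ by (3.8), it is
$\ll e^{-\eta u}K(-\eta)\ll e^{-\eta u}$. \hfill$\square$

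\section*{4. Proofs of theorems}

\noindent\emph{Proof of Theorem 2.}
We keep the notation (3.6). Let $\Phi=\phi*\phi$, whose Laplace transform is
$K^2$. For $u\ge0$ consider
\[
\Psi(u)=\sum_{n>z}\frac{\Lambda_V(n)}n\Phi(u-\log n)
=-\frac1{2\pi i}\int_{(\eta)}\frac{F_z'}{F_z}(s)K(s)^2e^{us}\,ds.
\]
By Lemma 1, the only singularity of $F_z'/F_z$ in the rectangle
$|\sigma|\le\eta$, $|t|\le Q^2$ is a simple pole at $0$ with residue $-1$,
and $F_z'/F_z\ll1/\eta$ on the boundary. As $\Lambda_V\ge0$, this bound
extends from $s=\eta$ to the whole line $\sigma=\eta$. Move the part
$|t|\le Q^2$ of the contour to $\sigma=-\eta$. The horizontal sides and the
two tails contribute $\ll e^{\eta u}\eta^{-1}Q^{2-2k}$, so
\[
\Psi(u)=1-\frac1{2\pi i}\int_{-\eta-iQ^2}^{-\eta+iQ^2}
\frac{F_z'}{F_z}(s)K(s)^2e^{us}\,ds+O\big(e^{\eta u}/Q\big). \tag{4.1}
\]
The definition of $B$ gives $F_z'K=B'+kB/(Q+s)$ and $K/F_z=K-B/F_z$. On the
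segment in (4.1) we have $1/F_z\ll1$ by Lemma 1, and hence
\[
\frac{F_z'}{F_z}K^2=\Big(B'+\frac{kB}{Q+s}\Big)\Big(K-\frac B{F_z}\Big)
=B'K+O\Big(|BB'|+|B|^2+\frac{|BK|}Q\Big). \tag{4.2}
\]
This is the smoothed form of (1.6). By the Cauchy--Schwarz inequality,
Lemma 4 and $\|K\|\ll Q^{1/2}$, the $O$-term contributes to (4.1)
\[
\ll e^{-\eta u}\big(\|B\|\,\|B'\|+\|B\|^2+\|B\|\,\|K\|/Q\big)\ll e^{-\eta u}.
\]
The integral of $B'Ke^{us}$ may be extended to the whole line at a cost
$\ll e^{-\eta u}\|B'\|Q^{1-k}\ll e^{-\eta u}$, and then (3.7) applies. If
$u\le(\log Q)^2+1$, we also have $e^{2\eta u}\le Q$. Therefore
\[
\Psi(u)=1+O(e^{-\eta u}),\qquad0\le u\le(\log Q)^2+1. \tag{4.3}
\]

We remove the smoothing by positivity. Let $S$ be the sum in (1.5); all its
terms have $n>z$. Put $r=Q^{-1/2}$. The probability density $\Phi$ is
supported on $[0,\infty)$ and has mean $2k/Q$, so its mass beyond $r$ is at
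most $2kr$. Also $\sum_{\log n\le u_2}\Lambda_V(n)/n\ll u_2$ by (2.1).
Integrating the series for $\Psi$ term by term, we obtain
\[
\int_{u_1+r}^{u_2}\Psi(u)\,du-O(ru_2)\le S
\le\int_{u_1}^{u_2+r}\Psi(u)\,du+O(ru_2),
\]
where the first integral is read as $0$ if $u_1+r>u_2$. By (4.3), both
integrals equal $(u_2-u_1)(1+O(e^{-\eta u_1}))+O(r)$. This is (1.5), with
$c_1=b/C_1^2$. \hfill$\square$

\medskip\noindent\emph{Proof of Theorem 1.}
Let $\theta_0=1/(13C_1)$. The condition $\theta\ge(\log x)^{-1/2}$ gives
\[
x^\theta\ge e^{\sqrt{\log x}}\ge\max\big(e^{1/\theta},\log x\big). \tag{4.4}
\]
Take $Q=x^{6\theta}$, $u_1=\log(x-y)$ and $u_2=\log x$. Then
$Q\ge x^\theta+3\ge q$, $u_1\ge\frac12\log x>C_1\log Q$, and
$u_2\le(\theta\log x)^2\le(\log Q)^2$. So Theorem 2 applies, and in it
\[
u_2-u_1=x^{-\theta}\big(1+O(x^{-\theta})\big),\qquad
\frac{u_1}{\log Q}\ge\frac1{12\theta},\qquad
u_2Q^{-1/2}\le x^{-2\theta}.
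\]
There are $O(x^{1/2})$ higher prime powers in $[x-y,x]$. By (1.1), they
contribute $\ll x^{1/2+7/32-1}\log x\ll x^{-2\theta}$. Hence, using (4.4),
\[
\sum_{x-y\le p\le x}\tau_V^2(p)\frac{\log p}p
=\frac yx\Big(1+O\big(e^{-c_1/(12\theta)}+e^{-1/\theta}\big)\Big).
\]
The terms are non-negative, and
$(\log p)/p=x^{-1}(\log x)(1+O(x^{-\theta}))$ throughout the sum. This gives
(1.3), with $c_0=c_1/12$. \hfill$\square$

\section*{5. Concluding Remarks}

(i) Motohashi [15] deduces Theorem 1 by the explicit formula from a log-free
zero-density estimate. His proof of that estimate uses the symmetric fourth
power, Selberg's sieve with quasi-characters, a large sieve inequality, a
second system of sieve weights for detecting zeros, and a uniform asymptotic
formula for the coefficients of
$L(s;\mathrm{sym}^2V\times\mathrm{sym}^2V)$. Later work on log-free
estimates and Hoheisel's problem for automorphic $L$-functions, by
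Akbary--Trudgian [1], Lemke Oliver--Thorner [13], Soundararajan--Thorner [19]
and Humphries--Thorner [9], is far more general. It detects zeros by applying
Tur\'an's power sum method to high derivatives of $L'/L$, and bounds their
number by a sieve and a mean value theorem. The proof above keeps one sieve
and one mean square, and has no step in which zeros are detected or counted.
In particular it does not reprove the density estimate of [15], which is no
longer needed for Theorem 1.

\medskip
(ii) Avoiding density estimates is not a new aim, and the present argument
owes much to work on the ordinary primes. The systematic use of sifted
$L$-functions together with the fundamental lemma of the sieve is due to
Koukoulopoulos [12]. Granville--Harper--Soundararajan [6] bound a triple
product by one supremum and two mean squares, as we do in (4.2). They obtain
Hoheisel's theorem with relative error
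$O(\theta^{1/5}+(\log x)^{-1/20})$. The closest work known to us is that of
Sachpazis [18]. He combines these ideas with the identity $\log=\Lambda*1$
and with derivatives of high order, and reaches an error term of Linnik's
strength for primes in arithmetic progressions. Sieve proofs of Linnik's
theorem are given by Friedlander--Iwaniec [4], who use the classical
zero-free region, and by Matom\"aki--Merikoski--Ter\"av\"ainen [14], who also
treat short intervals and announce an application to automorphic
coefficients. What we add is to apply Plancherel's identity directly on a
line to the left of the pole. The factor $e^{-\eta u}$ then supplies the
exponential saving, and only one derivative is needed.

\medskip
(iii) The construction in Lemma 2 is that of Brun and Hooley, with the lower
bound of Ford--Halberstam [3]. Products of truncated exponentials over blocks
of primes are also familiar from Radziwi\l\l--Soundararajan [16]. That a
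fundamental lemma needs only a bound such as (2.1), and no dimension
condition, is known from probabilistic number theory [2, Lemma 2.1]. This is
why the lack of the Ramanujan conjecture causes no trouble here. Apart from
positivity, (1.1) is used only to bound $f(1+it)$ from below and to discard
the higher prime powers.

\end{document}
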